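\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fa}{\varphi}
\newcommand{\sn}[1]{[\![#1]\!]}
\allowdisplaybreaks

\title{$L^p$-Boltzmann-Gibbs principle\\ via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Funaki's first- and second-order Boltzmann-Gibbs
principles in $L^p$ for the asymmetric Ginzburg-Landau interface model on
the discrete circle. The observable is written explicitly as a divergence
plus a small remainder, and the divergence is estimated by a forward and a
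backward stochastic integral. The proof uses no Littlewood-Paley-Stein
inequality, spectral gap, equivalence of ensembles or multiscale analysis.
It gives the same error bounds, uniformly in the asymmetry, and it also
covers every $p\ge2$, observables that are only in $L^p$, and non-convex
potentials.
\end{abstract}

\section{Introduction}

The Boltzmann-Gibbs principle goes back to the work of Brox and Rost
\cite{BR} on equilibrium fluctuations. It says that a local observable of a
conservative system, once summed over space and integrated in time, acts
as a function of the conserved quantity. Let $\{\mu_u\}$ be the
equilibrium states, indexed by the density $u$, and put
$\tilde f(u)=E^{\mu_u}[f]$. Under $\mu_{u_0}$ one wishes to replace $f$ by
$$
\tilde f(u_0)+\tilde f'(u_0)(\eta^{(\ell)}-u_0)
+\tfrac12\tilde f''(u_0)(\eta^{(\ell)}-u_0)^2+\cdots,
$$
suitably centered, where $\eta^{(\ell)}$ is the density in a block of size
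$\ell$. The linear term governs Gaussian fluctuations, and the quadratic
term produces the nonlinearity of the KPZ equation.

The second-order principle is due to Gon\c{c}alves and Jara \cite{GoJ}, in
the $L^2$ sense. Diehl, Gubinelli and Perkowski \cite{DGP} proved it for the
Ginzburg-Landau model. Funaki \cite[Theorem 3.1]{F} obtained $L^p$
estimates for this model, for $p\ge4$ and uniformly convex potentials. His
proof solves the Poisson equation for the symmetric part of the generator
and controls the gradient of the solution by Bakry's dimension-free
Littlewood-Paley-Stein inequality \cite{Ba}. It then uses the spectral gap
of \cite{Ca}, a weak $L^p$ Poincar\'e inequality, an $L^p$ equivalence of
ensembles, and the one-block and dyadic two-blocks scheme of \cite{GoJ}.

We prove the same theorem without any of these inputs. The starting point
is that the forward-backward martingale method applies to the divergence of
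\emph{any} vector field, not only of a gradient. Thus no Poisson equation
has to be solved, and we may choose a vector field whose $L^p$ norm is easy
to estimate. We build it from integrals in one variable. Each integration
by parts extracts from the observable one independent centered factor, and
averaging this factor over $\ell$ sites gains $\ell^{-1/2}$. Two steps
give the first-order principle and three give the second-order one.

Several of the ingredients are borrowed. Lemma \ref{lem:LZ} is a form of
the Lyons-Zheng decomposition \cite{LZ}; for divergences of vector fields
see Stoica \cite{Sto}, and \cite{LLS} for $L^2$ bounds for non-reversible
diffusions. Its gradient case is the It\^o trick of \cite{GJ}, which is
used in \cite{F}. Gon\c{c}alves, Jara and Simon \cite{GJS} proved the
second-order principle in $L^2$ for polynomials without a spectral gap.
The closest precedent for our argument is the work of Jara and Moreno
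Flores \cite{JM}, extended by Hayashi \cite{H}. They treat products of two
of the variables $V'(\eta(x))$ in $L^2$ by integration by parts, and Lemma
\ref{lem:move} is an $L^p$ version of their one-block estimate. The
one-variable operator in Lemma \ref{lem:div} is the solution of Stein's
equation \cite{Ste}, and its bound is a weighted Hardy inequality. What we
add is the iteration in Proposition \ref{prop:main}, which handles an
arbitrary local observable, and the observation that these tools together
give all moments.

Section \ref{sec:2} describes the model, and Section \ref{sec:3} states the
theorem. Section \ref{sec:4} contains three lemmas, from which the theorem
is deduced in Section \ref{sec:5}. Besides It\^o calculus and the
inequalities of Burkholder and Marcinkiewicz-Zygmund, we use only the
classical description of the stationary process and its time reversal,
recalled in Appendix \ref{sec:A}.

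\section{Ginzburg-Landau model on the discrete circle}\label{sec:2}

\subsection{Tilt process and grand canonical measures}

Throughout, the potential satisfies
\begin{equation}\label{eq:V}
V\in C^2(\R),\qquad \sup|V''|<\infty,\qquad
\lim_{r\to\pm\infty}V'(r)=\pm\infty .
\end{equation}
This is weaker than the condition $0<c_-\le V''\le c_+<\infty$ of \cite{F}.

Let $\T_N=\Z/N\Z$. For $g\in\R^{\T_N}$ put $\nabla g(x)=g(x+1)-g(x)$ and
$\nabla^*g(x)=g(x-1)-g(x)$. For $\ga\in\R$, the tilt process
$\eta_t\in\R^{\T_N}$ is the solution of
\begin{equation}\label{eq:SDE}
d\eta_t=b_\ga(\eta_t)\,dt+\nabla dB_t,
\end{equation}
where $B$ is a standard Brownian motion in $\R^{\T_N}$ and
\begin{align*}
b_\ga(\eta)(x)={}&(\tfrac12+\ga)\{V'(\eta(x+1))-V'(\eta(x))\}\\
&+(\tfrac12-\ga)\{V'(\eta(x-1))-V'(\eta(x))\}.
\end{align*}
The drift is globally Lipschitz, so \eqref{eq:SDE} is well posed. We write
$\eta^N_t=\eta_{N^2t}$ and $(\tau_x\eta)(y)=\eta(x+y)$.

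For $u\in\R$, let $\nu_u$ be the probability measure on $\R$ proportional
to $e^{-V(r)+\la(u)r}dr$, with $\la(u)$ chosen so that its mean is $u$. By
\eqref{eq:V} it has all exponential moments. Its variance
${\rm var}(u)$ is positive, and $\la$ is smooth with $\la'=1/{\rm var}$. Set
$\mu_u=\nu_u^{\otimes\T_N}$ and $\tilde F(u)=E^{\mu_u}[F]$.

We fix $u_0\in\R$ and write $\mu=\mu_{u_0}$, $E=E^\mu$,
$\|\cdot\|_p=\|\cdot\|_{L^p(\mu)}$ and $\nu_{u_0}(dr)=e^{-W(r)}dr$. The
variables
$$
\zeta_x=\eta(x)-u_0,\qquad \xi_x=W'(\eta(x))=V'(\eta(x))-\la(u_0)
$$
are centered under $\mu$ and have all moments.

We say that $F$ \emph{depends on} $S\subset\T_N$ if it is a function of
$(\eta(y))_{y\in S}$. If such an $F$ is in $L^2(\mu)$, then
\begin{equation}\label{eq:tilt}
\tilde F(u)=\frac{E[Fe^{\vartheta Z}]}{E[e^{\vartheta Z}]},\qquad
\vartheta=\la(u)-\la(u_0),\quad Z=\sum_{y\in S}\zeta_y .
\end{equation}
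Hence $\tilde F$ is smooth, and by the Cauchy-Schwarz inequality
\begin{equation}\label{eq:der}
|\tilde F^{(j)}(u_0)|\le C(V,u_0,j,|S|)\,\|F\|_2 .
\end{equation}

\subsection{Integration by parts and time reversal}

Let $\partial_x=\partial/\partial\eta(x)$ and
$D_x=\partial_{x-1}-\partial_x$. Their formal adjoints in $L^2(\mu)$ are
$$
\partial_x^*=-\partial_x+\xi_x,\qquad D_x^*=-D_x+(\nabla^*\xi)(x).
$$
In particular, $\partial_z^*g=\xi_zg$ if $g$ does not involve $\eta(z)$.
Identities containing these operators are meant weakly. For instance, for
$F,g_y\in L^2(\mu)$, the identity $F=\sum_y\partial_y^*g_y$ means that
\begin{equation}\label{eq:weak}
E[F\fa]=\sum_yE[g_y\,\partial_y\fa]
\end{equation}
for all $\fa\in C_c^\infty(\R^{\T_N})$. By a cutoff, \eqref{eq:weak} then
holds for every smooth $\fa$ that lies in $L^2(\mu)$ together with its
gradient.

From now on $\eta_0$ has law $\mu$, and $E_\mu$ denotes expectation for the
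process. We use the following standard fact; see \cite[Section 2]{DGP} and
Appendix \ref{sec:A}.
\begin{itemize}
\item[(TR)] The process $\eta_t$ is stationary. For every $\theta>0$, the
process $(\eta_{\theta-t})_{0\le t\le\theta}$ has the law of the solution
of \eqref{eq:SDE} with parameter $-\ga$ and initial law $\mu$.
\end{itemize}
The asymmetry will disappear from all estimates because of the identity
\begin{equation}\label{eq:sum}
b_\ga+b_{-\ga}=-\nabla\nabla^*\xi .
\end{equation}

\section{The $L^p$ estimates}\label{sec:3}

\subsection{Main result}

For an integer $1\le\ell<N/2$, let $\La_\ell=[-\ell,\ell-1]\cap\Z$, regarded
as a subset of $\T_N$, and let
$\eta^{(\ell)}=\frac1{2\ell}\sum_{y\in\La_\ell}\eta(y)$. Given $T>0$, $p\ge2$
and a measurable function $h$ on $[0,T]\times\T_N$, put
\begin{align*}
\sn{F}&=E_\mu\bigg[\sup_{0\le t\le T}\Big|\int_0^t\sum_{x\in\T_N}
h(s,x)F(\tau_x\eta^N_s)\,ds\Big|^p\bigg]^{1/p},\\
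I(h)&=\int_0^T\frac1N\sum_{x\in\T_N}|h(t,x)|^p\,dt .
\end{align*}
We assume $I(h)<\infty$, as there is otherwise nothing to prove. Then
$\sn{\cdot}$ is a seminorm on $L^p(\mu)$; see \eqref{eq:static} below.

\begin{thm}\label{thm}
Assume \eqref{eq:V}, and let $p\ge2$ and $\ell_0\ge1$. There is a constant
$C=C(V,u_0,p,\ell_0)$ such that the following holds for all $\ga\in\R$,
$T>0$, $\ell_0\le\ell<N/2$, all $h$, and all $f\in L^p(\mu)$ depending on
$\La_{\ell_0}$ with $\tilde f(u_0)=0$.

\noindent{\rm (1)} The function
$R_1=f-\tilde f'(u_0)(\eta^{(\ell)}-u_0)$ satisfies
$$
\sn{R_1}^p\le C\big(T^{(p-2)/2}N^{-p/2}\ell^{p}+T^{p-1}N^p\ell^{-p}\big)
\|f\|_p^p\,I(h).
$$
{\rm (2)} If also $\tilde f'(u_0)=0$, the function
$$
R_2=f-\frac12\tilde f''(u_0)\Big\{(\eta^{(\ell)}-u_0)^2
-\frac{{\rm var}(u_0)}{2\ell+1}\Big\}
$$
satisfies
$$
\sn{R_2}^p\le C\big(T^{(p-2)/2}N^{-p/2}\ell^{p/2}+T^{p-1}N^p\ell^{-3p/2}\big)
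\|f\|_p^p\,I(h).
$$
\end{thm}

Since $\|f\|_p\le\|f\|_{p'}$ for $p'>p$, this contains
\cite[Theorem 3.1]{F}, where $R_i(\tau_x\eta_s^N)$ is denoted by
$r_s^{N,\ell;i}(x)$.

\subsection{Outline of the proof}

The two terms in each estimate come from the quantities
$$
H_2=\frac1N\Big(\int_0^T\sum_xh(s,x)^2ds\Big)^{1/2},\qquad
H_1=\int_0^T\sum_x|h(s,x)|\,ds,
$$
which by H\"older's inequality satisfy
\begin{equation}\label{eq:H}
H_2^p\le T^{(p-2)/2}N^{-p/2}I(h),\qquad H_1^p\le T^{p-1}N^pI(h).
\end{equation}
Minkowski's inequality and stationarity give the static bound
\begin{equation}\label{eq:static}
\sn{F}\le H_1\|F\|_p .
\end{equation}
It shows that $\sn{F}$ is continuous in $h\in L^p([0,T]\times\T_N)$. We may
and do assume that $h$ is a step function of time.

We will write a centered local function as $F=\sum_y\partial_y^*g_y$. Put
$F_1=\sum_yg_y$. For a site $z$ on which the $g_y$ do not depend,
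$$
F-\xi_zF_1=\sum_y(\partial_y-\partial_z)^*g_y .
$$
The right-hand side is a divergence along the bonds between $y$ and $z$. It
costs $\ell^{1/2}H_2$ if these sites are in $\La_\ell$ and the $g_y$ are
centered. Moreover, $\tilde F_1$ vanishes at $u_0$ to one order less than
$\tilde F$. If $\tilde F$ vanishes to order $m$, we can therefore repeat
the step $m$ times and replace $F$ by $\xi_{z_1}\cdots\xi_{z_m}F_m$.
Averaged over the $z_i$, this has norm $O(\ell^{-m/2})$, and
\eqref{eq:static} applies. The theorem follows by taking for $F$ the
difference between $f$ and a monomial with the same Taylor coefficients.

\section{Three tools for the proof of Theorem \ref{thm}}\label{sec:4}

We write $C_p$ for constants that depend only on $p$.

\subsection{Forward-backward estimate for divergences}

\begin{lem}\label{lem:LZ}
Let $F(s)$ and $G_x(s)$, $x\in\T_N$, be step functions of $s\in[0,T]$ with
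values in $L^p(\mu)$, such that $F(s)=\sum_xD_x^*G_x(s)$. Then
$$
E_\mu\bigg[\sup_{0\le t\le T}\Big|\int_0^tF(s,\eta^N_s)\,ds\Big|^p\bigg]^{1/p}
\le\frac{C_p}N\Big(\int_0^T\sum_x\|G_x(s)\|_p^2\,ds\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
By the change of variables $s\mapsto N^2s$, it suffices to prove the bound
for the unscaled process on an interval $[0,\theta]$, without the factor
$1/N$. Suppose first that $G_x(s)\in C_c^2(\R^{\T_N})$.

Let $P$ be the orthogonal projection of $\R^{\T_N}$ onto the vectors with
zero sum, and let $\beta=PB$. The map $\nabla$ is a bijection on these
vectors, so $\beta$ is determined from the path of $\eta$ by
$$
\nabla\beta_t=\eta_t-\eta_0-\int_0^tb_\ga(\eta_s)\,ds .
$$
Define $\hat\beta$ by the same formula from $\hat\eta_t=\eta_{\theta-t}$ and
$b_{-\ga}$. By (TR), $\hat\beta$ is a Brownian motion with covariance $P$
in the filtration of $\hat\eta$. Adding the two formulas and using
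\eqref{eq:sum}, we find
\begin{equation}\label{eq:beta}
\beta_t+\hat\beta_\theta-\hat\beta_{\theta-t}
=\int_0^t\nabla^*\xi(\eta_s)\,ds .
\end{equation}

Consider the It\^o integrals
$$
M_t=\int_0^tG(s,\eta_s)\cdot d\beta_s,\qquad
\hat M_t=\int_0^tG(\theta-s,\hat\eta_s)\cdot d\hat\beta_s,
$$
each in its own filtration. We claim that
\begin{equation}\label{eq:LZ}
M_t+\hat M_\theta-\hat M_{\theta-t}=\int_0^tF(s,\eta_s)\,ds .
\end{equation}
It is enough to compare the increments over an interval on which $G$ does
not depend on time. Take a partition $(t_i)$ of this interval. By
\eqref{eq:beta}, the Riemann sums for the increment of the left-hand side
equal
$$
\sum_iG(\eta_{t_{i+1}})\cdot\int_{t_i}^{t_{i+1}}\nabla^*\xi(\eta_s)\,ds
-\sum_i\big(G(\eta_{t_{i+1}})-G(\eta_{t_i})\big)\cdot
(\beta_{t_{i+1}}-\beta_{t_i}).
$$
As the mesh tends to zero, the first sum tends to
$\int(G\cdot\nabla^*\xi)(\eta_s)\,ds$. The second tends in probability to
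the increment of $\sum_x\langle G_x(\eta),\beta(x)\rangle$. The martingale
part of $G_x(\eta)$ is $\sum_w\int D_wG_x\,dB(w)$, and the vector
$(D_wG_x)_w$ has zero sum and so is fixed by $P$. Hence
$d\langle G_x(\eta),\beta(x)\rangle_s=D_xG_x(\eta_s)\,ds$. Since
$G\cdot\nabla^*\xi-\sum_xD_xG_x=F$, this proves \eqref{eq:LZ}.

Both $\langle M\rangle_\theta$ and $\langle\hat M\rangle_\theta$ are at most
$\int_0^\theta\sum_xG_x(s,\eta_s)^2ds$. By Minkowski's inequality and
stationarity, the $L^{p/2}$ norm of this variable is at most
$\int_0^\theta\sum_x\|G_x(s)\|_p^2ds$. Burkholder's inequality and
\eqref{eq:LZ} give the bound.

In general, we approximate each of the finitely many values of $(F,G)$.
Take $\chi\in C_c^\infty$ equal to $1$ near the origin, and let
$\chi_n(\eta)=\chi(\eta/n)$. Then $\chi_nG\to G$ and
$\sum_xD_x^*(\chi_nG_x)=\chi_nF-\sum_xG_xD_x\chi_n\to F$ in $L^p(\mu)$. So we
may assume that $F$ and $G$ have compact support. Let $\rho$ be the density
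of $\mu$, which is positive and $C^2$, and let $j_\varepsilon$ be a
compactly supported mollifier. Since $\rho F=-\sum_xD_x(\rho G_x)$, the
functions $G_x^\varepsilon=\rho^{-1}(j_\varepsilon*(\rho G_x))\in C_c^2$ satisfy
$\sum_xD_x^*G_x^\varepsilon=\rho^{-1}(j_\varepsilon*(\rho F))$. These
converge in $L^p(\mu)$ to $G_x$ and $F$, respectively. By stationarity, both
sides of the desired bound are continuous under such limits.
\end{proof}

\subsection{Moving a derivative to another site}

Recall the Marcinkiewicz-Zygmund inequality: independent centered random
variables satisfy
\begin{equation}\label{eq:MZ}
\Big\|\sum_iX_i\Big\|_p^2\le C_p\sum_i\|X_i\|_p^2,\qquad p\ge2 .
\end{equation}

\begin{lem}\label{lem:move}
Let $y,z\in\La_\ell$. If $g\in L^p(\mu)$ is centered and depends on at most
$k$ sites, and $(\partial_y-\partial_z)^*g\in L^p(\mu)$, then
\begin{equation}\label{eq:move}
\sn{(\partial_y-\partial_z)^*g}\le C_p\,k\,|y-z|^{1/2}H_2\|g\|_p .
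\end{equation}
Furthermore,
\begin{equation}\label{eq:move1}
\sn{\xi_y-\xi_z}\le C_p|y-z|\,H_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $y<z$ and $F=(\partial_y-\partial_z)^*g$. Since
$\partial_y-\partial_z=\sum_{y<w\le z}D_w$, we have
$$
\sum_xh(s,x)\,F\circ\tau_x=\sum_vD_v^*G_v(s),\qquad
G_v(s)=\sum_{y<w\le z}h(s,v-w)\,g\circ\tau_{v-w}.
$$
Each translate of $g$ shares a site with fewer than $k^2$ other translates.
By greedy coloring, the translates split into at most $k^2$ families of
independent variables. Applying \eqref{eq:MZ} to each family, and then the
Cauchy-Schwarz inequality, we get
$$
\|G_v(s)\|_p^2\le C_pk^2\|g\|_p^2\sum_{y<w\le z}h(s,v-w)^2 .
$$
Summing over $v$ gives $C_pk^2\|g\|_p^2(z-y)\sum_xh(s,x)^2$, and
\eqref{eq:move} follows from Lemma \ref{lem:LZ}. For \eqref{eq:move1}, take
$g=1$ and use instead $G_v(s)^2\le(z-y)\sum_{y<w\le z}h(s,v-w)^2$.
\end{proof}

\subsection{Local functions as divergences}

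\begin{lem}\label{lem:div}
Let $F\in L^p(\mu)$ be centered and depend on $S$. Then there are functions
$g_y$, $y\in S$, depending on $S$, such that $\partial_y^*g_y\in L^p(\mu)$ and
\begin{equation}\label{eq:div}
F=\sum_{y\in S}\partial_y^*g_y,\qquad \|g_y\|_p\le C(V,u_0)\|F\|_p .
\end{equation}
Moreover, with $F_1=\sum_{y\in S}g_y$,
\begin{equation}\label{eq:order}
E[g_y]=E[F\zeta_y],\qquad
\tilde F(u)=(\la(u)-\la(u_0))\,\tilde F_1(u).
\end{equation}
\end{lem}

\begin{proof}
We start with one variable. For centered $\psi\in L^p(\nu_{u_0})$, put
$$
K\psi(r)=e^{W(r)}\int_r^\infty\psi(t)e^{-W(t)}dt
=-e^{W(r)}\int_{-\infty}^r\psi(t)e^{-W(t)}dt .
$$
Then $-(K\psi)'+W'K\psi=\psi$. By \eqref{eq:V}, the constant
$c=\int_\R(1-{\rm sgn}(r)W'(r))_+\,dr$ is finite, and
$W(r+s)-W(r)\ge|s|-c$ whenever $rs\ge0$. Let $\Psi=|\psi|e^{-W/p}$. For
$r\ge0$ the first formula gives
\begin{align*}
|K\psi(r)|e^{-W(r)/p}
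&\le\int_0^\infty\Psi(r+s)\,e^{-(1-1/p)(W(r+s)-W(r))}ds\\
&\le e^c\int_\R\Psi(r+s)\,e^{-|s|/2}ds .
\end{align*}
For $r<0$ the second formula gives the same final bound. By Young's
convolution inequality,
$\|K\psi\|_{L^p(\nu_{u_0})}\le4e^c\|\psi\|_{L^p(\nu_{u_0})}$.

Now order $S$, and write $F=\sum_{y\in S}d_y$ with the martingale differences
$$
d_y=E[F\,|\,\eta(w),\,w\in S,\,w\le y]-E[F\,|\,\eta(w),\,w\in S,\,w<y].
$$
Then $\|d_y\|_p\le2\|F\|_p$, and $d_y$ is centered in the variable $\eta(y)$
when the other variables are fixed. Let $g_y$ be obtained by applying $K$
to $d_y$ in this variable. Then $\partial_y^*g_y=d_y$, and \eqref{eq:div}
follows from Fubini's theorem. To get \eqref{eq:order}, take $\fa=\zeta_y$
and $\fa=e^{\vartheta Z}$ in \eqref{eq:weak}, and recall \eqref{eq:tilt}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:5}

Both parts of the theorem come from one proposition. Its constant depends
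on the number of sites involved, but not on their positions.

\begin{prop}\label{prop:main}
Let $m\ge2$ and $k\ge1$ be integers. Suppose that $F\in L^p(\mu)$ depends on
a set $S\subset\La_\ell$ with $|S|\le k$, and that
$\tilde F(u)=O(|u-u_0|^m)$ as $u\to u_0$. Then, with $C=C(V,u_0,p,k,m)$,
$$
\sn{F}\le C\big(\ell^{1/2}H_2+\ell^{-m/2}H_1\big)\|F\|_p
+CH_2\sum_{y\in S}|y|\,\big|E[F\zeta_y]\big| .
$$
\end{prop}

\begin{proof}
If $\ell<k+m$, this follows from \eqref{eq:static}. Otherwise
$|\La_\ell\setminus S|\ge\ell+m$, and we choose disjoint sets
$A_1,\dots,A_m\subset\La_\ell\setminus S$, each with $\lceil\ell/m\rceil$
elements.

Starting from $F_0=F$, apply Lemma \ref{lem:div} repeatedly:
$$
F_j=\sum_{y\in S}\partial_y^*g_{j,y},\qquad F_{j+1}=\sum_{y\in S}g_{j,y},
\qquad 0\le j<m .
$$
This is legitimate because \eqref{eq:order} and $\la'(u_0)>0$ give
$\tilde F_j(u)=O(|u-u_0|^{m-j})$, so that $F_j$ is centered for $j<m$. All
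the $F_j$ and $g_{j,y}$ depend on $S$ and have $L^p$ norm at most
$C\|F\|_p$.

Fix $z_i\in A_i$, and put $\pi_0=1$ and $\pi_j=\xi_{z_1}\cdots\xi_{z_j}$. The
$z_i$ are distinct and lie outside $S$. Therefore
\begin{equation}\label{eq:step}
\pi_jF_j-\pi_{j+1}F_{j+1}
=\sum_{y\in S}(\partial_y-\partial_{z_{j+1}})^*(\pi_jg_{j,y}),
\qquad 0\le j<m,
\end{equation}
and each summand is in $L^p(\mu)$ by independence.

For $j\ge1$, the function $\pi_jg_{j,y}$ depends on at most $k+m$ sites. By
independence, it is centered and has norm at most $C\|F\|_p$. So
\eqref{eq:move} bounds the seminorm of \eqref{eq:step} by
$C\ell^{1/2}H_2\|F\|_p$.

For $j=0$, the same bound holds after we subtract from $g_{0,y}$ its mean
$c_y=E[F\zeta_y]$. Since $m\ge2$, we have $\sum_yc_y=E[F_1]=0$. Hence the
means contribute
$$
\sum_{y\in S}c_y(\xi_y-\xi_{z_1})=\sum_{y\in S}c_y(\xi_y-\xi_0),
$$
which we estimate by \eqref{eq:move1}. Summing \eqref{eq:step} over $j$, we
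obtain
\begin{equation}\label{eq:chain}
\sn{F-\xi_{z_1}\cdots\xi_{z_m}F_m}
\le C\ell^{1/2}H_2\|F\|_p+CH_2\sum_{y\in S}|y|\,|c_y| .
\end{equation}

Now average over $(z_1,\dots,z_m)\in A_1\times\cdots\times A_m$. By the
triangle inequality, \eqref{eq:chain} remains true with
$\bar\xi_i=|A_i|^{-1}\sum_{z\in A_i}\xi_z$ in place of $\xi_{z_i}$. Finally,
\eqref{eq:static}, independence and \eqref{eq:MZ} give
$$
\sn{\bar\xi_1\cdots\bar\xi_mF_m}
\le H_1\|F_m\|_p\prod_{i=1}^m\|\bar\xi_i\|_p
\le C\ell^{-m/2}H_1\|F\|_p .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{eq:der}, $|\tilde f'(u_0)|+|\tilde f''(u_0)|\le C\|f\|_p$. So the
functions $F$ below satisfy $\|F\|_p\le C\|f\|_p$. Each depends on at most
$2\ell_0+2$ sites of $\La_\ell$.

(1) For $y\in\La_\ell$, let $F=f-\tilde f'(u_0)\zeta_y$. Then
$\tilde F(u)=\tilde f(u)-\tilde f'(u_0)(u-u_0)$, so Proposition
\ref{prop:main} applies with $m=2$. The sum in its last term is at most
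$C\ell\|f\|_p$. Averaging over $y$ gives
$$
\sn{R_1}\le C(\ell H_2+\ell^{-1}H_1)\|f\|_p,
$$
and (1) follows from \eqref{eq:H}.

(2) For distinct $y,z\in\La_\ell$, let
$F=f-\frac12\tilde f''(u_0)\zeta_y\zeta_z$. Then
$\tilde F(u)=\tilde f(u)-\frac12\tilde f''(u_0)(u-u_0)^2$, so Proposition
\ref{prop:main} applies with $m=3$. Since $E[\zeta_y\zeta_z\zeta_w]=0$ for every
$w$, we have $E[F\zeta_w]=E[f\zeta_w]$, which vanishes for
$w\notin\La_{\ell_0}$. The sum in the last term is thus at most $C\|f\|_p$.
Averaging over $(y,z)$, with $n=2\ell$, gives
\begin{equation}\label{eq:U}
\sn{f-\tfrac12\tilde f''(u_0)U}\le C(\ell^{1/2}H_2+\ell^{-3/2}H_1)\|f\|_p,
\qquad U=\frac1{n(n-1)}\sum_{y\ne z}\zeta_y\zeta_z .
\end{equation}
It remains to restore the diagonal. Writing $\bar\zeta=\eta^{(\ell)}-u_0$ and
$\sigma^2={\rm var}(u_0)$, we have
$$
U-\Big\{\bar\zeta^2-\frac{\sigma^2}{n+1}\Big\}
=\frac{\bar\zeta^2}{n-1}
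-\frac1{n(n-1)}\sum_{y\in\La_\ell}(\zeta_y^2-\sigma^2)-\frac{2\sigma^2}{n^2-1}.
$$
By \eqref{eq:MZ} with exponents $2p$ and $p$, the three terms on the right
have $L^p$ norms $O(n^{-2})$, $O(n^{-3/2})$ and $O(n^{-2})$. By
\eqref{eq:static}, the bound \eqref{eq:U} therefore holds for $\sn{R_2}$ as
well, and (2) follows from \eqref{eq:H}.
\end{proof}

\begin{rem}
The argument gives the principle of every order. Let $f$ be as in {\rm (2)},
let $3\le m\le2\ell+1$, and let $U_j$ be the average of
$\zeta_{y_1}\cdots\zeta_{y_j}$ over distinct $y_1,\dots,y_j\in\La_\ell$. Apply
Proposition \ref{prop:main} to
$f-\sum_{j=2}^{m-1}\tilde f^{(j)}(u_0)\zeta_{y_1}\cdots\zeta_{y_j}/j!$ and
average over distinct $y_1,\dots,y_{m-1}$. With $C$ depending also on $m$,
this yields
$$
\Big[\!\!\Big[f-\sum_{j=2}^{m-1}\frac{\tilde f^{(j)}(u_0)}{j!}U_j\Big]\!\!\Big]
\le C(\ell^{1/2}H_2+\ell^{-m/2}H_1)\|f\|_p .
$$
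\end{rem}

\appendix

\section{Discussion of the time reversal}\label{sec:A}

We check that the derivation of (TR) in \cite[Section 2]{DGP} needs nothing
beyond \eqref{eq:V}. It rests on two classical results. Consider
$dX=b(X)dt+\Sigma\,dB$ in $\R^N$, with $b$ globally Lipschitz, $\Sigma$ a
constant matrix, and generator $L$. Let $\rho$ be a positive $C^2$
probability density such that $\int\rho\,L\fa=0$ for all $\fa\in C_c^\infty$.
Then $\rho$ is stationary, by Echeverr\'{\i}a's theorem
\cite[Theorem 4.9.17]{EK}. The time reversal of the stationary solution is
a weak solution of the equation with the same $\Sigma$ and with drift
$-b+\Sigma\Sigma^{\top}{\rm grad}\log\rho$, by \cite[Theorem 2.1]{HP}.

For \eqref{eq:SDE} and the density $\rho$ of $\mu$, we have
$$
L=-\frac12\sum_xD_x^*D_x+\ga\sum_x(\xi_{x+1}-\xi_{x-1})\partial_x .
$$
Hence $E[L\fa]=\ga E[\fa\sum_x\xi_x(\xi_{x+1}-\xi_{x-1})]=0$. Since
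$\Sigma=\nabla$ and ${\rm grad}\log\rho=-\xi$, the reversed drift is
$-b_\ga-\nabla\nabla^*\xi$, which equals $b_{-\ga}$ by \eqref{eq:sum}.
Uniqueness in law for \eqref{eq:SDE} now gives (TR).

\end{document}
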